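\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathcal G}
\newcommand{\hu}{\widehat u}
\newcommand{\hv}{\widehat v}
\newcommand{\hw}{\widehat w}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp solvability conditions for the stationary Gierer-Meinhardt system in the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study positive solutions, vanishing at infinity, of
$$
-\Delta u+\lambda u=\frac{u^p}{v^q}+\rho(x),\qquad -\Delta v+\mu v=\frac{u^m}{v^s}\qquad\mbox{ in }\R^N,\ N\geq 3,
$$
where $\lambda,\mu>0$ and $p>1$. When $\sigma=\frac{mq}{(p-1)(s+1)}\neq1$ we determine all the parameters for which a solution exists for some source $\rho\geq0$, with no assumption on its rate of decay. For $\sigma<1$ there is no restriction. For $\sigma>1$ the threshold is $\mu=\big(\frac{p-1}{q}\big)^2\lambda$, and it is attained exactly when $p>q+1+\frac{2}{N-1}$. The only exception is the range $q<s+1$, $p>q+1+\frac{2q}{(N-2)(s+1)}$, where solutions with infinitely many spikes exist for all $\lambda$ and $\mu$. We also treat $\sigma=1$ and prescribed sources.
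\end{abstract}

\noindent{\bf Keywords:} Gierer-Meinhardt system; steady states; Liouville theorems; Harnack inequality

\medskip

\noindent{\bf 2020 AMS MSC:} 35J47, 35B53, 35B45, 35B40

\section{Introduction and the main results}

The model of Gierer and Meinhardt \cite{GM72}, which builds on Turing's theory of morphogenesis \cite{T52}, describes an activator $u$ that stimulates both itself and its own inhibitor $v$. Its steady states in the whole space solve
\begin{equation}\label{GM}
\begin{cases}
\displaystyle -\Delta u+\lambda u=\frac{u^p}{v^q}+\rho(x)&\quad\mbox{ in }\R^N,\ N\geq3,\\[0.1in]
\displaystyle -\Delta v+\mu v=\frac{u^m}{v^s}&\quad\mbox{ in }\R^N,\\[0.1in]
u(x),v(x)\to0\mbox{ as }|x|\to\infty.
\end{cases}
\end{equation}
Here $\rho\in C(\R^N)$, $\rho\geq0$, is the source of activator. Unless otherwise stated, $\lambda,\mu,q,m>0$, $s\geq0$ and $p>1$. A {\it solution} is a pair of positive functions in $C^2(\R^N)$. We set
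$$
\theta=\frac{p-1}{q},\qquad \kappa=\frac{m}{s+1},\qquad \tau=\frac{q}{s+1},\qquad \sigma=\frac{\kappa}{\theta}=\frac{mq}{(p-1)(s+1)}.
$$
The biologically relevant range is $\sigma>1$. We write $f\simeq g$ if $f/g$ lies between two positive constants.

For the classical exponents $(p,q,m,s)=(2,1,2,0)$, with $\rho\equiv0$ and $\mu/\lambda$ small, solutions were constructed in \cite{DKW03} (in the plane) and in \cite{KWY13} (in $\R^3$). General exponents, with $s>0$, were considered by Ghergu \cite[Theorem 1.1]{G23}. He showed that $p>1$ is necessary, and that:
\begin{itemize}
\item if $\sigma>1$ and $\mu>\kappa^2\lambda$, there is no solution with $u\simeq e^{-a|x|}$, $a>0$;
\item if $\sigma\leq1$ and $\rho\simeq e^{-a|x|}$, a solution exists provided that
\begin{equation}\label{old}
C_1\leq\mu\leq C_2\lambda^{\frac{p(s+1)}{q}-m}.
\end{equation}
\end{itemize}
Later work deals with $\lambda=\mu=0$ in exterior domains \cite{GMc24}, and with a non-local system for $\sigma\leq1$, again under a condition of the form \eqref{old} \cite{GKM25}. To our knowledge, the two statements above have not been improved.

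We call \eqref{GM} {\it solvable} if it has a solution for at least one $\rho\in C(\R^N)$, $\rho\geq0$. A positive function $w$ has {\it property} (H) if, for some constant $H$,
$$
w(y)\leq Hw(x)\quad\mbox{ whenever }|x-y|\leq1.
$$
The component $u$ of a solution has this property if $u\simeq e^{-a|x|}$, or if $u$ is radial (see Section 2.1). Two conditions govern the problem:
\begin{align}
&\mu<\theta^2\lambda,\quad\mbox{ or }\quad \mu=\theta^2\lambda\ \mbox{ and }\ p>q+1+\frac{2}{N-1};\tag{A}\\
&q<s+1\quad\mbox{ and }\quad p>p_*:=q+1+\frac{2q}{(N-2)(s+1)}.\tag{B}
\end{align}
Our main result settles solvability for $\sigma\neq1$.

\begin{theorem}\label{th1}
\begin{enumerate}
\item[{\rm (i)}] If $\sigma<1$, then \eqref{GM} is solvable for all $\lambda,\mu>0$.
\item[{\rm (ii)}] If $\sigma>1$, then \eqref{GM} is solvable if and only if {\rm (A)} or {\rm (B)} holds.
\item[{\rm (iii)}] If $\sigma>1$, then \eqref{GM} has, for some $\rho\geq 0$, a solution in which $u$ has property {\rm (H)} if and only if {\rm (A)} holds.
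\end{enumerate}
\end{theorem}

Since $\sigma>1$ means $\theta<\kappa$, part (iii) replaces the constant $\kappa^2$ of \cite{G23} by the smaller, optimal constant $\theta^2$. By part (ii), the hypothesis on the decay of $u$ can be dropped exactly when (B) fails. For the classical exponents, \eqref{GM} is solvable if and only if $\mu<\lambda$. On the other hand, for $N=3$ and $(p,q,m,s)=(4,1,7,1)$ it is solvable for all $\lambda,\mu$, although $\sigma>1$. In the solutions that we construct under (B), $u$ lies between two decaying exponentials but has a thin spike at every point of $\mathbb Z^N$.

Next let $\sigma=1$. Solvability persists when $\lambda$ increases, since the extra term can be added to $\rho$. Hence there is a threshold $\Lambda(\mu)$ such that \eqref{GM} is solvable for $\lambda>\Lambda(\mu)$ and not for $\lambda<\Lambda(\mu)$.

\begin{theorem}\label{th2}
Assume $\sigma=1$ and $\mu>0$.
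\begin{enumerate}
\item[{\rm (i)}] $\Lambda(\mu)\leq\mu^\tau$. Equality holds if $\tau\geq1$ and either $\tau\mu^{\tau-1}\geq1$ or $m\leq s+1$.
\item[{\rm (ii)}] $\Lambda(\mu)=0$ if and only if $q<s+1$ and $p\geq p_*$.
\end{enumerate}
\end{theorem}

We now prescribe the source. Put $p_S=\frac{N+2}{N-2}$.

\begin{theorem}\label{th3}
Let $\rho>0$ be locally H\"older continuous.
\begin{enumerate}
\item[{\rm (i)}] Assume that $\sigma\leq1$, and that $\rho$ has property {\rm (H)} and vanishes at infinity. There is $c=c(N,p,q,m,s,H)>0$ such that \eqref{GM} has a solution whenever
\begin{equation}\label{new}
1+\mu\leq c\,\|\rho\|_\infty^{-m(\frac1\sigma-1)}\lambda^{\frac{p(s+1)}{q}-m}.
\end{equation}
\item[{\rm (ii)}] Assume $\sigma>1$ and $\rho\simeq e^{-a|x|}$, $a>0$, and consider the condition
\begin{equation}\label{Aa}
\mu<\theta^2a^2\ \mbox{ if }a\leq\sqrt\lambda,\qquad {\rm (A)}\ \mbox{ if }a>\sqrt\lambda.
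\end{equation}
If \eqref{Aa} holds, then for all large $t$ the system \eqref{GM} with source $t\rho$ has a solution in which $u$ has property {\rm (H)}; if $a<\sqrt\lambda$, then $u\simeq e^{-a|x|}$. If \eqref{Aa} fails, there is no solution with property {\rm (H)} for any $t>0$, and there is no solution at all when $q\geq s+1$ or $p<\max\{p_*,p_S\}$.
\end{enumerate}
\end{theorem}

Condition \eqref{new} removes the lower bound on $\mu$ in \eqref{old}. For $\sigma<1$ it covers all $\lambda,\mu>0$ once $\rho$ is small. The next result shows that, for subcritical $p$, spikes can only be caused by the source.

\begin{theorem}\label{th4}
Assume $p<p_S$, and that $\rho\equiv0$ or $\rho$ has property {\rm (H)}. Then $u$ has property {\rm (H)} for every solution of \eqref{GM}.
\end{theorem}

Theorems \ref{th1} and \ref{th4} immediately give a Liouville theorem for ground states.

\begin{corollary}\label{cor1}
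Assume that $\rho\equiv0$, $\sigma>1$ and {\rm (A)} fails. Then \eqref{GM} has no radial solutions. It has no solutions at all if $q\geq s+1$, or $p\leq p_*$, or $p<p_S$.
\end{corollary}

The proof of Theorem \ref{th4} also removes the hypothesis $|\nabla v|\leq Cv/|x|$ from \cite[Theorem 1.2(iv)]{G23}.

\begin{corollary}\label{cor2}
If $\lambda=\mu=0$, $\rho\equiv0$ and $1<p<p_S$, then \eqref{GM} has no solutions.
\end{corollary}

We do not determine $\Lambda(\mu)$ in the cases left out of Theorem \ref{th2}, nor solvability at $\lambda=\Lambda(\mu)$. We also leave open whether Corollary \ref{cor1} holds for non-radial solutions when (B) holds and $p\geq p_S$.

The main step towards nonexistence is a bound for the amount of inhibitor produced in a unit ball, valid for an arbitrary source. Several ingredients come from earlier work. Integral representations, and the fixed point scheme built on the second equation, are used in \cite{G23}. Existence criteria like that of Lemma \ref{fix} go back to \cite{BC98,KV99}. Lemma \ref{kato} is a form of the Harnack inequality for Kato potentials \cite{AS82}. The exponent $m=s+\frac{N}{N-2}$ and its logarithmic correction appear in \cite{GMc24}. Sums of concentrating bumps were used for scalar inequalities in \cite{Ta99}. Theorem \ref{th4} adapts the method of Obata \cite{O71} and Gidas and Spruck \cite{GS81}.

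Section 2 contains the preliminary estimates. Theorems \ref{th1}--\ref{th4} are proved in Sections 3--6 respectively, and Corollary \ref{cor2} at the end of Section 6.

\section{Preliminary results}

\subsection{Fundamental solutions and integral representations}

Let $L_\lambda=-\Delta+\lambda$, let $\G_\lambda$ be its fundamental solution, and put
$$
E_\lambda(x)=(1+|x|)^{-\frac{N-1}{2}}e^{-\sqrt\lambda|x|}.
$$
Radial functions are also regarded as functions of $|x|$. The function $\G_\lambda$ is positive and decreasing, and $\int\G_\lambda=1/\lambda$. Moreover $\G_\lambda\simeq|x|^{2-N}$ on bounded sets and $\G_\lambda\simeq E_\lambda$ away from the origin. The triangle inequality gives
\begin{equation}\label{mult}
E_\lambda(x-y)E_\lambda(y)\leq E_\lambda(x).
\end{equation}
Let $I_\lambda$ be the entire radial solution of $L_\lambda I=0$ with $I(0)=1$. It is increasing, and $r^{N-1}I_\lambda(r)E_\lambda(r)\simeq1$ for $r\geq1$. For radial $h\geq0$, the mean value property yields
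\begin{equation}\label{rad}
(\G_\lambda*h)(x)=\int_{\R^N}I_\lambda(\min\{|x|,|y|\})\,\G_\lambda(\max\{|x|,|y|\})\,h(y)\,dy.
\end{equation}

\begin{lemma}\label{conv}
\begin{enumerate}
\item[{\rm (i)}] If $0\leq b<\sqrt\lambda$, then $\G_\lambda*e^{-b|\cdot|}\leq Ce^{-b|x|}$.
\item[{\rm (ii)}] Let $k\in C[0,\infty)$, $k\geq0$. Then $\G_\lambda*(kE_\lambda)\geq cE_\lambda\int_1^{|x|}k(r)\,dr$ for $|x|\geq1$. If $\int_0^\infty k<\infty$, then $\G_\lambda*(kE_\lambda)\leq CE_\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i) use $|y|\geq|x|-|x-y|$. For (ii), note that the kernel in \eqref{rad} is at most $I_\lambda(y)\G_\lambda(x)$, with equality if $|y|\leq|x|$, and that $\G_\lambda*(kE_\lambda)$ is locally bounded when $k$ is integrable.
\end{proof}

Let $\mathcal S_\lambda$ be the class of positive $w\in C^2(\R^N)$ that vanish at infinity and satisfy $f:=L_\lambda w\geq0$. For such $w$ one has $w=\G_\lambda*f$ (see \cite[Theorem 1.7]{DG22}). In particular, by \eqref{rad}, radial elements of $\mathcal S_\lambda$ have property (H). We separate $w$ into a regular and a local part by setting
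$$
\hw=E_\lambda*f,\qquad F(x)=\int_{B_2(x)}f,\qquad w_x(y)=\int_{B_2(x)}|y-z|^{2-N}f(z)\,dz.
$$

\begin{lemma}\label{hat}
Let $w\in\mathcal S_\lambda$. With constants depending only on $N$, $\lambda$ and $r$:
\begin{enumerate}
\item[{\rm (i)}] $\hw\leq Cw$ and $\hw(x)\geq E_\lambda(x-y)\hw(y)$. Thus $\hw$ is continuous, has property {\rm (H)}, and $\hw\geq\hw(0)E_\lambda$.
\item[{\rm (ii)}] $F\leq C\hw$, $\ \G_\lambda*F\leq C\hw$ and $\hw\leq CE_\lambda*\big(\int_{B_1(\cdot)}f\big)$.
\item[{\rm (iii)}] $w\simeq\hw(x)+w_x$ in $B_1(x)$.
\item[{\rm (iv)}] $\int_{B_1(x)}w^r\leq C\hw(x)^r$ for every real $r<\frac{N}{N-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from $E_\lambda\leq C\G_\lambda$ and \eqref{mult}. Part (ii) follows from Fubini's theorem and the inequalities $\mathbf 1_{B_2}+\G_\lambda*\mathbf 1_{B_2}\leq CE_\lambda$ and $E_\lambda\leq CE_\lambda*\mathbf 1_{B_1}$. For (iii), split $\G_\lambda*f$ into the integrals over $B_2(x)$ and its complement. For $1\leq r<\frac{N}{N-2}$, Minkowski's inequality gives $\|w_x\|_{L^r(B_1(x))}\leq CF(x)$, and (iv) follows. For $0<r<1$ use H\"older's inequality, and for $r\leq0$ use (iii).
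\end{proof}

\begin{lemma}\label{absorb}
Let $w,\phi,\epsilon\geq0$ be bounded functions such that $\epsilon(x)\to0$ as $|x|\to\infty$ and $w\leq E_\mu*(\epsilon\phi w)$. If $W>0$ satisfies $E_\mu+E_\mu*(\phi W)\leq CW$, then $w/W$ is bounded.
\end{lemma}
\begin{proof}
For $\xi>0$ let $S_\xi=\sup w/(W+\xi)<\infty$. We have $E_\mu*(\phi(W+\xi))\leq C_1(W+\xi)$ with $C_1$ independent of $\xi$. Choose $R$ such that $\epsilon\leq1/(2C_1)$ outside $B_R$. Splitting the convolution at $|y|=R$ we get $w\leq C_RE_\mu+\frac12S_\xi(W+\xi)$. Hence $S_\xi$ is bounded independently of $\xi$.
\end{proof}

\subsection{Some results on semilinear elliptic equations}

As in \cite{G23}, we use the functions $W_b(x)=e^{-b\sqrt{1+|x|^2}}$, $b>0$. By direct calculation,
\begin{equation}\label{Wb}
-b^2W_b\leq-\Delta W_b\leq NbW_b.
\end{equation}
Let $u>0$ be continuous and vanish at infinity. Consider
\begin{equation}\label{inh}
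L_\mu v=u^mv^{-s},\quad v>0\quad\mbox{ in }\R^N,\qquad v(x)\to0\mbox{ as }|x|\to\infty,
\end{equation}
for $v\in W^{2,r}_{loc}$, all $r<\infty$. The right-hand side is nonincreasing in $v$, so the comparison principle holds for sub- and supersolutions.

\begin{lemma}\label{T}
Problem \eqref{inh} has a unique solution $v=Tu$. The map $T$ is nondecreasing and $T(tu)=t^\kappa Tu$. For all $r>0$ and $x,y\in\R^N$,
\begin{equation}\label{Tlow}
Tu(y)\geq\frac34\,\frac{(\inf_{B_r(x)}u)^\kappa}{(\mu+2Nr^{-2})^{1/(s+1)}}\,\min\Big\{1,\frac{\G_\mu(y-x)}{\G_\mu(r/2)}\Big\}.
\end{equation}
In particular $Tu\geq cE_\mu$, with $c$ depending on $u$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ the equation $L_\mu v=u^m(v+\varepsilon)^{-s}$ has a solution $v_\varepsilon$ between the subsolution $0$ and the supersolution $\varepsilon^{-s}\G_\mu*u^m$. By comparison, $v_\varepsilon$ increases as $\varepsilon\downarrow0$, and $v_\varepsilon\leq\xi+\xi^{-s}\G_\mu*u^m$ for every $\xi>0$. By elliptic estimates the limit solves \eqref{inh}. Uniqueness, monotonicity and homogeneity follow by comparison.

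If $M^{s+1}(\mu+2Nr^{-2})=(\inf_{B_r(x)}u)^m$, then $M(1-|y-x|^2/r^2)$ is a subsolution in $B_r(x)$. This gives \eqref{Tlow} in $\overline B_{r/2}(x)$. Outside this ball, compare with a multiple of $\G_\mu(\cdot-x)$.
\end{proof}

Consequently, \eqref{GM} is solvable as soon as there is $u\in\mathcal S_\lambda$ with
\begin{equation}\label{super}
L_\lambda u\geq u^p(Tu)^{-q}\quad\mbox{ in }\R^N,
\end{equation}
because we may take $\rho$ to be the difference of the two sides. For a prescribed source we use the following lemma.

\begin{lemma}\label{fix}
Let $\rho>0$ be locally H\"older continuous and $U=\G_\lambda*\rho$. Suppose that $\overline U\geq U$ is continuous, vanishes at infinity, and satisfies
$$
\G_\lambda*\big(\overline U^p(TU)^{-q}\big)\leq2^{-p}\,\overline U.
$$
Then \eqref{GM} has a solution with $U\leq u\leq2\overline U$.
\end{lemma}
\begin{proof}
The map $\Phi(u)=U+\G_\lambda*(u^p(Tu)^{-q})$ sends the closed convex set $\Sigma=\{u\in C_0(\R^N):U\leq u\leq2\overline U\}$ into itself. For $u\in\Sigma$ we have $TU\leq Tu\leq T(2\overline U)$. Interior $W^{2,r}$ estimates and the uniform decay show that $T(\Sigma)$ and $\Phi(\Sigma)$ are relatively compact in $C_0(\R^N)$. By uniqueness in \eqref{inh}, $T$ is therefore continuous on $\Sigma$. By dominated convergence and compactness, so is $\Phi$. Schauder's theorem gives a fixed point $u$, and $u,Tu\in C^2(\R^N)$ by elliptic regularity.
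\end{proof}

\subsection{Estimates for solutions of the system}

Let $(u,v)$ be a solution of \eqref{GM}, so that $u\in\mathcal S_\lambda$ and $v\in\mathcal S_\mu$. From now on $\hu$, $u_x$, $F$ are formed from $L_\lambda u$, and $\hv$ from $L_\mu v$. We put
$$
P=\frac{u^{p-1}}{v^q},\qquad Z=\frac{u^m}{v^{s+1}},\qquad Q(x)=\int_{B_1(x)}\frac{u^m}{v^s}.
$$
Multiplying the first equation by $\varphi^2/u$ and integrating, we obtain
\begin{equation}\label{form}
\int P\varphi^2\leq\int\big(|\nabla\varphi|^2+\lambda\varphi^2\big)\quad\mbox{ for all compactly supported Lipschitz }\varphi.
\end{equation}
In $B_1(x)$ we have $u\geq c\hu(x)$. By Lemma \ref{hat}(iv) and Jensen's inequality, $\int_{B_1(x)}v^{-r}\geq c\hv(x)^{-r}$ for $r\geq0$. Hence
\begin{equation}\label{low}
\frac{\hu^{p-1}}{\hv^q}\leq C\int_{B_1(\cdot)}P,\qquad \frac{\hu^p}{\hv^q}\leq CF\leq C\hu,\qquad \frac{\hu^m}{\hv^s}\leq CQ\leq C\hv.
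\end{equation}
In particular,
\begin{equation}\label{uv}
\hu^\theta\leq C\hv,\qquad \hu^\kappa\leq C\hv,\qquad \hu^m\hv^{-s}\leq C\hu^\kappa.
\end{equation}
These constants do not depend on $\rho$ or on the solution. The first inequality in \eqref{uv} uses only the first equation and the fact that $v\in\mathcal S_\mu$.

The next lemma is our main estimate.

\begin{lemma}\label{flux}
Let $\Omega_x=\{y\in B_1(x):u_x(y)>\hu(x)\}$. For all $t>0$,
\begin{equation}\label{Q1}
Q(x)\leq C\Big\{\frac{\hu(x)^m}{\hv(x)^s}+tF(x)+t^{-s}\int_{\Omega_x}u_x^{m-s}\Big\}.
\end{equation}
If $0<m_1\leq m$ and $m_1<s+\frac{N}{N-2}$, then
\begin{equation}\label{Q2}
Q\leq C\,\hu^{\frac{m_1}{s+1}},
\end{equation}
and for $m_1=m$ the constant depends neither on $\rho$ nor on the solution.
\end{lemma}
\begin{proof}
Let $g=u^mv^{-s}$, $\ A=\{y\in\overline B_1(x):v(y)\leq tu_x(y)\}$ and
$$
h(y)=\int_A|y-z|^{2-N}g(z)\,dz.
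$$
On $A$ we have $h\leq C\G_\mu*g=Cv\leq Ctu_x$. The function $h$ is continuous, harmonic outside $A$ and vanishes at infinity, while $u_x$ is continuous, positive and superharmonic. By the maximum principle, $h\leq Ctu_x$ in all of $\R^N$. Multiplying by $|y|^{N-2}$ and letting $|y|\to\infty$ we find
$$
\int_Ag\leq CtF(x).
$$
By Lemma \ref{hat}(iii), $u\simeq u_x$ in $\Omega_x$, so $g\leq Ct^{-s}u_x^{m-s}$ in $\Omega_x\setminus A$. In $B_1(x)\setminus\Omega_x$ we have $u\leq C\hu(x)$ and $v\geq c\hv(x)$. This proves \eqref{Q1}.

By Lemma \ref{hat}(iv), the last integral in \eqref{Q1} is at most $C\|u\|_\infty^{m-m_1}\hu(x)^{m_1-s}$. Choose $t=\hu(x)^{\frac{m_1}{s+1}-1}$. Then \eqref{Q2} follows from $F\leq C\hu$, \eqref{uv} and the boundedness of $\hu$.
\end{proof}

\begin{lemma}\label{kato}
There is $\varepsilon_0=\varepsilon_0(N,\mu)>0$ with the following property. If, for some $r\in(0,1]$ and $R\geq0$,
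$$
\int_{B_r(x)}|x-y|^{2-N}Z(y)\,dy\leq\varepsilon_0\quad\mbox{ for all }|x|\geq R,
$$
then $v\leq C\hv$. If $R=0$, then $C$ depends only on $N,\mu,r$.
\end{lemma}
\begin{proof}
Let $S_\xi=\sup v/(\hv+\xi)$, $\xi>0$. Since $v=\G_\mu*(Zv)$ and $\hv$ has property (H), for $|x|\geq R$ we have
$$
v(x)\leq C_r\hv(x)+C\int_{B_r(x)}|x-y|^{2-N}Zv\,dy\leq C_r\hv(x)+C\varepsilon_0S_\xi(\hv(x)+\xi).
$$
In $B_R$ the quotient $v/\hv$ is bounded. Take $C\varepsilon_0=1/2$ and let $\xi\to0$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

(i) Let $u=\varepsilon W_b$ with $b^2=\lambda/2$. By \eqref{Tlow}, $Tu\geq cu^\kappa$ with $c$ independent of $\varepsilon$. Hence $u^{p-1}(Tu)^{-q}\leq Cu^{(p-1)(1-\sigma)}\leq\lambda/2$ for small $\varepsilon$, and \eqref{super} follows from \eqref{Wb}.

\medskip

For (ii) and (iii), let $\sigma>1$ and put
$$
m_0=\theta(s+1),\qquad \delta=m-m_0>0,\qquad K(r)=E_\lambda(r)^{p-1}E_\mu(r)^{-q}.
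$$
Then $Z=u^\delta P^{1/\tau}$, and $p-p_*$ has the same sign as $m_0-s-\frac{N}{N-2}$. Also
$$
K(r)=(1+r)^{-\frac{(N-1)(p-1-q)}{2}}e^{-q(\theta\sqrt\lambda-\sqrt\mu)r},
$$
so that (A) is equivalent to $\int_0^\infty K(r)\,dr<\infty$.

\medskip

\noindent{\bf Existence under (A).} Let $U=\G_\lambda*(KE_\lambda)$. By Lemma \ref{conv}(ii), $U\simeq E_\lambda$, so $U$ lies in $\mathcal S_\lambda$ and has property (H). Since $TU\geq cE_\mu$, we have $U^p(TU)^{-q}\leq CKE_\lambda=CL_\lambda U$. Thus $u=tU$ satisfies
$$
u^p(Tu)^{-q}\leq Ct^{(p-1)(1-\sigma)}L_\lambda u,
$$
and \eqref{super} holds for large $t$.

\medskip

\noindent{\bf Existence under (B).} This construction needs only $\sigma\geq1$. Put $n=N-2$ and $\gamma=n(p-1-q)$. Condition (B) reads $\tau<1$ and $\gamma>2\tau$. Fix $0<\beta<\min\{1,2-2\tau\}$, so that
$$
\omega:=\min\{\gamma,2-\beta\}-2\tau>0.
$$
Fix $k>0$ with $k\omega>(p-1)(\sigma-1)$, and define $b$ by $b(1+kn)=\sqrt{\lambda/2}$. For small $\varepsilon>0$ let $h=\varepsilon W_b$ and $A=h^{1+kn}$. For $j\in\mathbb Z^N$ put
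$$
h_j=h(j),\quad r_j=h_j^k,\quad A_j=A(j)=h_jr_j^n,\quad D_j(x)=\big(r_j^2+|x-j|^2\big)^{1/2}.
$$
Take $\chi\in C_c^\infty(B_{1/2})$ with $0\leq\chi\leq1$ and $\chi=1$ in $B_{1/4}$, and define
\begin{equation}\label{spikes}
u(x)=MA(x)+\sum_{j\in\mathbb Z^N}A_j\,\chi(x-j)\big(D_j(x)^{-n}+D_j(x)^{-n+\beta}\big).
\end{equation}
All the constants below are independent of $j$ and $\varepsilon$. We work in the cube $\mathcal C_j=j+[-\frac12,\frac12]^N$, where $A\simeq A_j$ and $r_j\leq D_j\leq C$.

By \eqref{Wb}, $L_\lambda A\geq\lambda A/2$. For $0<\alpha\leq n$ one computes $-\Delta D_j^{-\alpha}\geq\alpha(n-\alpha)D_j^{-\alpha-2}$. Hence $L_\lambda$ applied to the $j$-th term of the sum is at least $cA_jD_j^{-N+\beta}$ in $B_{1/4}(j)$, and at least $-CA_j$ in the rest of $\mathcal C_j$. Fixing $M$ large, we obtain
\begin{equation}\label{sp1}
u\simeq h_j(r_j/D_j)^n\quad\mbox{ and }\quad L_\lambda u\geq cD_j^{\beta-2}u\quad\mbox{ in }\mathcal C_j.
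\end{equation}
In particular $MA\leq u\leq Ch$ and $u\in\mathcal S_\lambda$. Since $u\geq ch_j$ in $B_{r_j}(j)$, \eqref{Tlow} gives
\begin{equation}\label{sp2}
Tu\geq c\,(h_j^mr_j^2)^{\frac1{s+1}}(r_j/D_j)^n\quad\mbox{ in }\mathcal C_j.
\end{equation}
From \eqref{sp1} and \eqref{sp2},
\begin{equation}\label{sp3}
\frac{u^p(Tu)^{-q}}{L_\lambda u}\leq Ch_j^{-(p-1)(\sigma-1)}r_j^{\gamma-2\tau}D_j^{2-\beta-\gamma}\quad\mbox{ in }\mathcal C_j.
\end{equation}
The right-hand side is at most $Ch_j^{k\omega-(p-1)(\sigma-1)}$, which tends to $0$ with $\varepsilon$, uniformly in $j$. So \eqref{super} holds for small $\varepsilon$.

\medskip

\noindent{\bf Nonexistence.} Let $(u,v)$ be a solution of \eqref{GM}. We need three lemmas.

\begin{lemma}\label{dec1}
If $u$ has property {\rm (H)}, or $p<p_*$, or $q\geq s+1$, then $\hv\leq CE_\mu$.
\end{lemma}
\begin{proof}
We claim that, for some $\eta>0$,
\begin{equation}\label{Qv}
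Q\leq C\hv^{1+\eta}.
\end{equation}
If $u$ has property (H), then $u\leq C\hu$ by Lemma \ref{hat}(iv). By \eqref{uv}, $Q\leq C\hu^m\hv^{-s}\leq C\hu^\kappa\leq C\hv^\sigma$.

If $p<p_*$, choose $m_0<m_1<\min\{m,s+\frac{N}{N-2}\}$. Then \eqref{Q2} and \eqref{uv} give $Q\leq C\hv^{m_1/m_0}$.

If $q\geq s+1$, put $\alpha=\min\{\delta,1/2\}$. Since $\tau\geq1$ and $u$ is bounded, $Z\leq Cu^\alpha(1+P)$. On the other hand,
$$
L_\lambda u^\alpha\geq\alpha u^{\alpha-1}L_\lambda u+(1-\alpha)\lambda u^\alpha\geq cu^\alpha(1+P).
$$
Thus $u^\alpha\in\mathcal S_\lambda$ and $\G_\lambda*Z\leq Cu^\alpha$. As $u$ vanishes at infinity, Lemma \ref{kato} applies and gives $v\leq C\hv$. Moreover $\int_{B_1(x)}Z\leq C\inf_{B_1(x)}u^\alpha\leq C\hu(x)^\alpha$. Therefore $Q\leq C\hv\,\hu^\alpha\leq C\hv^{1+\alpha/\theta}$, and \eqref{Qv} is proved.

By Lemma \ref{hat}(ii) and \eqref{Qv}, $\hv\leq CE_\mu*\hv^{1+\eta}$. Choose $\frac{\sqrt\mu}{1+\eta}<b<\sqrt\mu$. Lemma \ref{absorb}, with $\epsilon=C\hv^\eta$, $\phi=1$ and $W=e^{-b|x|}$, yields $\hv\leq Ce^{-b|x|}$. Hence $\hv\leq C\G_\mu*e^{-(1+\eta)b|\cdot|}\leq CE_\mu$ by Lemma \ref{conv}(ii).
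\end{proof}

\begin{lemma}\label{dec2}
If $q<s+1$, $p=p_*$ and $\mu\geq\lambda$, then $\hv/E_\mu\leq C\hu/E_\lambda$.
\end{lemma}
\begin{proof}
Here $m-s=\frac{N}{N-2}+\delta$. Put $\phi=F/\hu$, which is bounded, and $M(x)=\sup_{B_1(x)}u$. In $B_1(x)$ we have $u_x\leq CM(x)$. Integrating the standard weak type estimate $|\{u_x>\ell\}|\leq C(F(x)/\ell)^{\frac{N}{N-2}}$ over $0<\ell<CM(x)$, we get
$$
\int_{B_1(x)}u_x^{m-s}\leq CM^\delta F^{\frac{N}{N-2}}\leq CM^\delta\phi\,\hu^{m_0-s},
$$
where the functions on the right are evaluated at $x$. By \eqref{low} and $\tau<1$,
$$
\hu^m\hv^{-s}=\hu^\delta\big(\hu^{p-1}\hv^{-q}\big)^{1/\tau}\hv\leq CM^\delta\phi\,\hv.
$$
Take $t=M^{\frac{\delta}{s+1}}\hv/\hu$ in \eqref{Q1}. Since $\hu^{m_0}\leq C\hv^{s+1}$ by \eqref{uv}, and $M$ is bounded, we find $Q\leq CM^{\frac{\delta}{s+1}}\phi\,\hv$. Thus $\hv\leq E_\mu*(\epsilon\phi\hv)$ with $\epsilon=CM^{\frac{\delta}{s+1}}$, which vanishes at infinity.

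Let $d=\sqrt\mu-\sqrt\lambda\geq0$ and $W=e^{-d|x|}\hu=E_\mu\hu/E_\lambda$. Then $E_\mu\leq CW$ by Lemma \ref{hat}(i). Also $E_\mu(x-y)e^{-d|y|}\leq e^{-d|x|}E_\lambda(x-y)$, so that
$$
E_\mu*(\phi W)\leq e^{-d|x|}E_\lambda*F\leq CW
$$
by Lemma \ref{hat}(ii). Lemma \ref{absorb} now gives $\hv\leq CW$.
\end{proof}

\begin{lemma}\label{ode}
If $\hv/E_\mu\leq C(\hu/E_\lambda)^\alpha$ for some $0\leq\alpha<\theta$, then {\rm (A)} holds.
\end{lemma}
\begin{proof}
Let $\psi(r)=\min_{|x|=r}\hu/E_\lambda>0$ and $\nu=p-q\alpha>1$. By Lemma \ref{hat}(ii) and \eqref{low},
$$
\hu\geq c\,\G_\lambda*(\hu^p\hv^{-q})\geq c\,\G_\lambda*(K\psi^\nu E_\lambda).
$$
Lemma \ref{conv}(ii) gives $\psi(r)\geq cJ(r)$ for $r\geq1$, where $J(r)=\int_1^rK\psi^\nu$. Thus $J'\geq cKJ^\nu$, and integration yields $\int_2^\infty K\leq CJ(2)^{1-\nu}<\infty$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{th1} completed.} If $u$ has property (H), or $p<p_*$, or $q\geq s+1$, then (A) follows from Lemmas \ref{dec1} and \ref{ode} with $\alpha=0$. This completes (iii). If (B) fails, the only remaining case is $q<s+1$, $p=p_*$, and then $\theta>1$. For $\mu<\lambda$, (A) is obvious. For $\mu\geq\lambda$, it follows from Lemmas \ref{dec2} and \ref{ode} with $\alpha=1$. This completes (ii). \qed

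\section{Proof of Theorem \ref{th2}}

Now $\theta=\kappa$ and $P=Z^\tau$, and $p-p_*$ has the sign of $m-s-\frac{N}{N-2}$.

\medskip

(i) Let $\lambda>\mu^\tau$ and $u=W_b$. By \eqref{Wb}, $(\mu+N\kappa b)^{-1/(s+1)}u^\kappa$ is a subsolution of \eqref{inh}. Hence $u^{p-1}(Tu)^{-q}\leq(\mu+N\kappa b)^\tau\leq\lambda-b^2$ for small $b$, and \eqref{super} holds. So $\Lambda(\mu)\leq\mu^\tau$.

Let $\tau\geq1$, let $(u,v)$ be a solution, and put $c_*=\tau\mu^{\tau-1}$. Suppose first that $c_*\geq1$. For $\varphi=v\chi$, with $\chi$ Lipschitz and compactly supported, the second equation gives
$$
\int|\nabla\varphi|^2=\int(Z-\mu)\varphi^2+\int v^2|\nabla\chi|^2.
$$
By convexity, $P\geq\mu^\tau+c_*(Z-\mu)$. Inserting this in \eqref{form} and using $c_*\geq1$, we obtain
$$
(\mu^\tau-\lambda)\int v^2\chi^2\leq c_*\int v^2|\nabla\chi|^2.
$$
Take $\chi=(e^{-\xi|x|}-e^{-\xi R})_+$, and let $R\to\infty$ and then $\xi\to0$. It follows that $\lambda\geq\mu^\tau$.

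Suppose next that $c_*<1$ and $\kappa\leq1$, and assume by contradiction that $\lambda<\mu^\tau$. Then $\kappa\lambda<\mu$. Let $z=\inf Z$. Using $\varphi(x/R)$ in \eqref{form} with $R\to\infty$, we get $z^\tau\leq\lambda$, so $z<\mu$. Since $\kappa\leq1$,
$$
L_\mu u^\kappa\geq z_1u^\kappa,\qquad\mbox{ where }z_1=\mu+\kappa(z^\tau-\lambda)>0.
$$
Hence $z_1^{-1/(s+1)}u^\kappa$ is a supersolution of \eqref{inh}. It therefore dominates $v$, which means that $z\geq z_1$. Thus $z-\kappa z^\tau\geq\mu-\kappa\lambda>\mu-\kappa\mu^\tau$. This is impossible, because $t-\kappa t^\tau$ is increasing on $[0,\mu]$.

\medskip

(ii) If $\tau<1$ and $p>p_*$, the function \eqref{spikes} shows that $\Lambda(\mu)=0$.

Let $\tau<1$ and $p=p_*$, so that $\gamma=2\tau$ and $n(m-s)=N$. We use \eqref{spikes} with $k=1$. Estimates \eqref{sp1}--\eqref{sp3} remain valid, and the right-hand side of \eqref{sp3} is $CD_j^{2-\beta-2\tau}$. This is small where $D_j\leq\sqrt{r_j}$. Elsewhere we improve \eqref{sp2} by a logarithm. Put
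$$
\ell=\log(1/r_j),\qquad B=B_{\sqrt{r_j}}(j),\qquad V=\G_\mu*(D_j^{-N}\mathbf 1_B).
$$
We have $\int_BD_j^{-N}\simeq\ell$. By \eqref{rad}, $V\leq C\ell D_j^{-n}$ in $B$. Also $V\geq c\ell D_j^{-n}$ at the points of $\mathcal C_j$ where $D_j\geq\sqrt{r_j}$. Since $u\geq cA_jD_j^{-n}$ in $B$ and $n(m-s)=N$, the function $c_0\ell^{-s/(s+1)}A_j^\kappa V$ is a subsolution of \eqref{inh} for a small fixed $c_0$. Hence
$$
Tu\geq c\,\ell^{\frac1{s+1}}A_j^\kappa D_j^{-n}=c\,(\ell h_j^mr_j^2)^{\frac1{s+1}}(r_j/D_j)^n\quad\mbox{ in }\mathcal C_j\cap\{D_j\geq\sqrt{r_j}\}.
$$
On this set \eqref{sp3} gains the factor $\ell^{-\tau}$. So the quotient in \eqref{sp3} tends uniformly to $0$ as $\varepsilon\to0$, and $\Lambda(\mu)=0$.

It remains to prove that $\Lambda(\mu)>0$ in all other cases. For $\tau=1$ this follows from (i), so we assume $m<s+\frac{N}{N-2}$ or $\tau>1$. Fix $\lambda_1>0$ with $\kappa^2\lambda_1<\mu$, and let $(u,v)$ be a solution for some $\lambda\leq\lambda_1$. It is also a solution for $\lambda_1$, with source $\rho+(\lambda_1-\lambda)u$. We form $\hu$ using $\lambda_1$, so that the constants below depend only on $\lambda_1,\mu,N$ and the exponents. We claim that for every $\xi>0$,
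\begin{equation}\label{Qxi}
Q\leq\xi\hv+C_\xi\hu^\kappa.
\end{equation}
If $m<s+\frac{N}{N-2}$, this follows from \eqref{Q2} with $m_1=m$.

Let $\tau>1$. By \eqref{form}, $\int_{B_r(x)}P\leq Cr^{N-2}$ for $r\leq1$. By H\"older's inequality, $\int_{B_r(x)}Z\leq Cr^{N-2/\tau}$. Summing over dyadic annuli gives $\int_{B_r(x)}|x-y|^{2-N}Z\leq Cr^{2-2/\tau}$. Lemma \ref{kato} with $R=0$ then yields $v\leq C\hv$. Fix $0<\alpha<\min\{\frac1m,\frac1{s+1}\}$. For all $t>0$ we have $Z\leq t^{1-\tau}P+t^{1-\alpha}Z^\alpha$. By Lemma \ref{hat}(iv),
$$
Q\leq C\hv\int_{B_1(\cdot)}Z\leq Ct^{1-\tau}\hv+Ct^{1-\alpha}\,\hv^{1-\alpha(s+1)}(\hu^\kappa)^{\alpha(s+1)}.
$$
Taking $t$ large and using Young's inequality, we obtain \eqref{Qxi}.

By Lemma \ref{hat}(i), $E_\mu*\hu^\kappa\leq\hu^\kappa\int E_\mu E_{\lambda_1}^{-\kappa}\leq C\hu^\kappa$. Hence, by \eqref{Qxi} and Lemma \ref{hat}(ii), $S_\varepsilon=\sup\hv/(\hu^\kappa+\varepsilon)$ satisfies $S_\varepsilon\leq C\xi S_\varepsilon+CC_\xi$. Choosing $\xi$ small and letting $\varepsilon\to0$, we get $\hv\leq C\hu^\kappa$. By \eqref{low}, $\int_{B_1(x)}P\geq c$ for all $x$. Finally, apply \eqref{form}, with the original $\lambda$, to a standard cut-off function of $B_R$. This gives $cR^N\leq C(R^{-2}+\lambda)R^N$ for large $R$. So $\lambda$ is bounded below by a positive constant. \qed

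\section{Proof of Theorem \ref{th3}}

Let $U=\G_\lambda*\rho$.

\medskip

(i) The function $U$ lies in $\mathcal S_\lambda$, has property (H) with the same constant as $\rho$, and satisfies $U\leq\|\rho\|_\infty/\lambda$. Put $d=(p-1)(1-\sigma)\geq0$. By \eqref{Tlow} with $r=1$ and $y=x$,
$$
U^p(TU)^{-q}\leq C(1+\mu)^\tau U^{1+d}.
$$
Here and below, $C$ does not depend on $\lambda$, $\mu$ or $\|\rho\|_\infty$. We claim that
\begin{equation}\label{Ud}
\G_\lambda*U^{1+d}\leq C\lambda^{-1}\|U\|_\infty^d\,U.
\end{equation}
If $d>0$, then $L_\lambda U^{1+d}\leq(1+d)U^d\rho-d\lambda U^{1+d}$. So $w=(1+d)\|U\|_\infty^dU-U^{1+d}$ satisfies $L_\lambda w\geq d\lambda U^{1+d}$. Hence $w\in\mathcal S_\lambda$ and $w\geq d\lambda\,\G_\lambda*U^{1+d}$, which gives \eqref{Ud}. If $d=0$, then \eqref{new} with $c$ small forces $\sqrt\lambda\geq2\log H$. Since $U(x-z)\leq H^{1+|z|}U(x)$,
$$
\G_\lambda*U\leq\frac{HU}{\lambda}\int\G_1(z)H^{|z|/\sqrt\lambda}\,dz\leq\frac{C}{\lambda}U,
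$$
and \eqref{Ud} holds again. Therefore
$$
\G_\lambda*\big(U^p(TU)^{-q}\big)\leq C(1+\mu)^\tau\|\rho\|_\infty^d\,\lambda^{-1-d}\,U.
$$
We have $d/\tau=m(\frac1\sigma-1)$ and $(1+d)/\tau=\frac{p(s+1)}{q}-m$. So under \eqref{new}, with $c$ small, Lemma \ref{fix} applies with $\overline U=U$.

\medskip

(ii) Assume \eqref{Aa}. If $a>\sqrt\lambda$, take $\overline U=CE_\lambda$. If $a<\sqrt\lambda$, take $\overline U=Ce^{-a|x|}$. If $a=\sqrt\lambda$, take $\overline U=Ce^{-b|x|}$ with $\sqrt\mu/\theta<b<a$. In each case $\overline U^{p-1}E_\mu^{-q}$ is bounded. By Lemma \ref{conv} and $TU\geq cE_\mu$, we have $U\leq\overline U$ for large $C$, and $\G_\lambda*(\overline U^p(TU)^{-q})\leq C'\overline U$.

Replacing $\rho,U,\overline U$ by $t\rho,tU,t\overline U$ multiplies $C'$ by $t^{(p-1)(1-\sigma)}$. For large $t$, Lemma \ref{fix} thus gives a solution with $ct\rho\leq tU\leq u\leq2t\overline U$. Both $P$ and $\rho/u$ are bounded, so $|\Delta u|\leq Cu$. By Harnack's inequality, $u$ has property (H).

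Conversely, let $(u,v)$ be a solution with source $t\rho$. Assume that $u$ has property (H), or $q\geq s+1$, or $p<p_*$; by Theorem \ref{th4}, this includes the case $p<p_S$. Lemmas \ref{dec1} and \ref{ode} give $\hv\leq CE_\mu$ and (A). Since $\hu\geq cF\geq ce^{-a|x|}$, \eqref{uv} yields $e^{-a\theta|x|}\leq CE_\mu$. This forces $\sqrt\mu<a\theta$, so \eqref{Aa} holds. \qed

\section{Proof of Theorem \ref{th4}}

If $\rho$ has property (H), then $u\geq\G_\lambda*\rho\geq c\rho$. So it suffices to prove the following.

\begin{proposition}\label{GS}
Let $1<p<p_S$. Let $u\in\mathcal S_\lambda$ and $v\in\mathcal S_\mu$ satisfy $L_\lambda u=u^pv^{-q}+\rho$ with $0\leq\rho\leq C_0u$. Then $u$ has property {\rm (H)}, with $H$ depending only on $N,p,q,\lambda,\mu,C_0$.
\end{proposition}
\begin{proof}
Write $-\Delta u=Ru$, where $R=P+\zeta$ and $|\zeta|\leq C$. Put
$$
w=u^{-\frac{2}{N-2}},\qquad Y=\frac{\nabla w}{w},\qquad X=\frac1w\Big(D^2w-\frac{\Delta w}{N}I\Big),\qquad d\nu=w^{3-N}dx.
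$$
Then $\Delta w/w=\frac N2|Y|^2+\frac{2}{N-2}R$. Differentiating gives $\nabla\Delta w=NwXY+\frac{2}{N-2}w^{-1}\nabla(w^2R)$, and one deduces the identities
\begin{align}
{\rm div}(w^{3-N}XY)&=w^{3-N}|X|^2+\frac{2(N-1)}{N(N-2)}\,w^{1-N}Y\cdot\nabla(w^2R),\label{id1}\\
{\rm div}(w^{3-N}|Y|^2Y)&=w^{3-N}\Big\{2XY\cdot Y-\frac{N-2}{2}|Y|^4+\frac{2(N+2)}{N(N-2)}R|Y|^2\Big\}.\label{id2}
\end{align}
For $u\in C^2$, \eqref{id1} holds in the sense of distributions, by mollification. Fix $x\in\R^N$ and a standard cut-off function $\phi\in C_c^\infty(B_2(x))$ with $0\leq\phi\leq1$ and $\phi=1$ in $B_1(x)$. We test \eqref{id1} with $\phi^4$.

We have $P=hw^{-\alpha}$, where $h=v^{-q}$ and $\alpha=\frac{(N-2)(p-1)}{2}\in(0,2)$. Integration by parts gives
$$
\int\phi^4w^{1-N}Y\cdot\nabla(w^2P)=(2-\alpha)\int\phi^4P|Y|^2d\nu+\frac{1}{N-3+\alpha}\int w^{-\alpha}\,{\rm div}(\phi^4\nabla h)\,d\nu.
$$
Since $L_\mu v\geq0$, we have $\Delta h\geq|\nabla h|^2/h-q\mu h$. Therefore ${\rm div}(\phi^4\nabla h)\geq-C\phi^2h$; this is the reason why no bound on $\nabla v$ is needed. The contribution of $\zeta$ satisfies
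$$
\Big|\int w^2\zeta\,{\rm div}(\phi^4w^{1-N}Y)\Big|\leq C\int\phi^2\big(1+P+|Y|^2\big)d\nu.
$$
Using Young's inequality for the term $\phi^3|X||Y|$ that comes from the left-hand side of \eqref{id1}, we arrive at
$$
\int\phi^4\big(|X|^2+P|Y|^2\big)d\nu\leq C\int\phi^2\big(1+P+|Y|^2\big)d\nu.
$$
Testing \eqref{id2} with $\phi^4$, and applying \eqref{form} to $\varphi=\phi w^{(3-N)/2}$, we also get
$$
\int\phi^4|Y|^4d\nu\leq C\int\phi^4\big(|X|^2+P|Y|^2\big)d\nu+C\int\phi^2|Y|^2d\nu,
$$
$$
\int\phi^2P\,d\nu\leq C\int_{B_2(x)}\big(1+\phi^2|Y|^2\big)d\nu.
$$
These three inequalities and Young's inequality give $\int\phi^4|Y|^4d\nu\leq C\nu(B_2(x))$. That is,
\begin{equation}\label{W14}
\int_{B_1(x)}|\nabla\log u|^4u^a\leq C\int_{B_2(x)}u^a,\qquad a=\frac{2(N-3)}{N-2}.
\end{equation}
If $N=3$, then $a=0$, and Morrey's inequality bounds the oscillation of $\log u$ in $B_1(x)$. This is property (H).

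If $N\geq4$, then $1\leq a<2$. Let $2^*=\frac{2N}{N-2}$. Apply the embedding $W^{1,4}(B_1)\subset L^{4N/(N-3)}(B_1)$ to $u^{a/4}$. By \eqref{W14} and interpolation, for all $\xi>0$,
$$
\|u\|_{L^{2^*}(B_1(x))}\leq C\|u\|_{L^a(B_2(x))}\leq\xi\|u\|_{L^{2^*}(B_2(x))}+C_\xi\|u\|_{L^1(B_2(x))}.
$$
Cover $B_2(x)$ by unit balls and use Lemma \ref{hat}(i) and (iv). The finite quantity $S_\varepsilon=\sup_x\|u\|_{L^{2^*}(B_1(x))}/(\hu(x)+\varepsilon)$ then satisfies $S_\varepsilon\leq C\xi S_\varepsilon+CC_\xi$. Hence $\|u\|_{L^{2^*}(B_1(x))}\leq C\hu(x)$.

By the first inequality in \eqref{uv}, $P\leq C(u/\hu(x))^{p-1}$ in $B_1(x)$. So $\|R\|_{L^r(B_1(x))}\leq C$ with $r=\frac{2^*}{p-1}>\frac N2$. For positive solutions of $-\Delta u=Ru$ with such a bound, Harnack's inequality \cite{S65} gives $\sup_{B_{1/2}(x)}u\leq C\inf_{B_{1/2}(x)}u$. Property (H) follows.
\end{proof}

\noindent{\bf Proof of Corollary \ref{cor2}.} Suppose that $(u,v)$ is a solution. For $t>0$ let $u_t(x)=u(tx)$ and $v_t(x)=t^{-2/q}v(tx)$. Then $u_t,v_t\in\mathcal S_1$ and $L_1u_t=u_t^pv_t^{-q}+u_t$. By Proposition \ref{GS}, $u(0)\leq Hu(tx)$ for $|x|=1$, with $H$ independent of $t$. Letting $t\to\infty$ gives $u(0)=0$, a contradiction. \qed

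\begin{thebibliography}{99}

\bibitem{AS82} M. Aizenman and B. Simon, Brownian motion and Harnack inequality for Schr\"odinger operators, {\it Comm. Pure Appl. Math.} {\bf 35} (1982), 209--273.

\bibitem{BC98} H. Brezis and X. Cabr\'e, Some simple nonlinear PDE's without solutions, {\it Boll. Unione Mat. Ital. Sez. B} (8) {\bf 1} (1998), 223--262.

\bibitem{DG22} L. D'Ambrosio and M. Ghergu, Representation formulae for nonhomogeneous differential operators and applications to PDEs, {\it J. Differential Equations} {\bf 317} (2022), 706--753.

\bibitem{DKW03} M. del Pino, M. Kowalczyk and J. Wei, Multi-bump ground states of the Gierer-Meinhardt system in $\R^2$, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 20} (2003), 53--85.

\bibitem{G23} M. Ghergu, Steady state solutions for the Gierer-Meinhardt system in the whole space, arXiv:2311.15927.

\bibitem{GKM25} M. Ghergu, N.I. Kavallaris and Y. Miyamoto, The Gierer-Meinhardt system in the entire space with non-local proliferation rates, arXiv:2506.12426.

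\bibitem{GMc24} M. Ghergu and J. McNicholl, Steady-states of the Gierer-Meinhardt system in exterior domains, arXiv:2403.13603.

\bibitem{GS81} B. Gidas and J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations, {\it Comm. Pure Appl. Math.} {\bf 34} (1981), 525--598.

\bibitem{GM72} A. Gierer and H. Meinhardt, A theory of biological pattern formation, {\it Kybernetik} {\bf 12} (1972), 30--39.

\bibitem{KV99} N.J. Kalton and I.E. Verbitsky, Nonlinear equations and weighted norm inequalities, {\it Trans. Amer. Math. Soc.} {\bf 351} (1999), 3441--3497.

\bibitem{KWY13} T. Kolokolnikov, J. Wei and W. Yang, On large ring solutions for Gierer-Meinhardt system in $\R^3$, {\it J. Differential Equations} {\bf 255} (2013), 1408--1436.

\bibitem{O71} M. Obata, The conjectures on conformal transformations of Riemannian manifolds, {\it J. Differential Geom.} {\bf 6} (1971), 247--258.

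\bibitem{S65} G. Stampacchia, Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus, {\it Ann. Inst. Fourier} {\bf 15} (1965), 189--257.

\bibitem{Ta99} S.D. Taliaferro, On the growth of superharmonic functions near an isolated singularity, I, {\it J. Differential Equations} {\bf 158} (1999), 28--47.

\bibitem{T52} A.M. Turing, The chemical basis of morphogenesis, {\it Philos. Trans. Roy. Soc. London Ser. B} {\bf 237} (1952), 37--72.

\end{thebibliography}

\end{document}
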